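\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ve{\varepsilon}
\def\vf{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Lim}{\operatorname{Lim}}

\begin{document}

\title[Principal eigenvalues]{On principal eigenvalues under coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amenable coverings preserve the bottom of the spectrum of Schr\"odinger operators.
We extend this theorem to the principal eigenvalue of second order elliptic operators, symmetric or not.
We compute this eigenvalue on normal amenable coverings,
determine the operators for which all amenable coverings preserve it
and the coverings which preserve it for all operators,
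and, given a spectral gap at infinity, obtain an exact criterion for each single covering and operator.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the question which coverings preserve the principal eigenvalue of an elliptic operator of second order.

Let $M$ be a connected Riemannian manifold without boundary; completeness is not required.
Given a smooth vector field $Y$ and a smooth real function $V$ on $M$, consider
\[
  L=\Delta+Y+V,\qquad\text{where $\Delta=-\dive\nabla$.}
\]
Up to sign, any scalar elliptic operator of second order with smooth real coefficients is of this form for a suitable metric.
The (generalized) \emph{principal eigenvalue} of $L$ is
\begin{equation}\label{prin}
  \lambda_0(M,L)=\sup\{\lambda\in\R\mid\text{$Lu\ge\lambda u$ for some smooth $u>0$}\},
\end{equation}
where the value $-\infty$ is allowed.
For a Schr\"odinger operator, that is, for $Y=0$, this is the infimum of the Rayleigh quotients, the \emph{bottom of the spectrum}.
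We use \eqref{prin} also for open subsets of $M$ and set $\lambda_\infty(M,L)=\sup_K\lambda_0(M\setminus K,L)$, with $K$ compact.
If $M$ is closed, then $\lambda_\infty(M,L)=\infty$.

From now on, $M$ is the universal covering space of connected Riemannian manifolds $M_0=\Gamma_0\backslash M$ and $M_1=\Gamma_1\backslash M$, where $\Gamma_1\subseteq\Gamma_0$.
We denote the projections by $\pi_i\colon M\to M_i$ and $\pi\colon M_1\to M_0$.
The operator $L$ is given on $M_0$, and lifts of objects from $M_0$ keep their names.
The covering $\pi$ is \emph{amenable} if the right action of $\Gamma_0$ on $X=\Gamma_1\backslash\Gamma_0$ has an \emph{invariant mean},
that is, an invariant positive linear functional $m$ on $\ell^\infty(X)$ with $m(1)=1$.
We ask when
\begin{equation}\label{equal}
  \lambda_0(M_1,L)=\lambda_0(M_0,L).
\end{equation}

Following work of Brooks \cite{Br1,Br2} and B\'erard and Castillon \cite{BC},
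Ballmann, Matthiesen, and Polymerakis proved in \cite[Theorem 1.2]{BMP1} that \eqref{equal} holds for all Schr\"odinger operators and all amenable coverings.
Polymerakis obtained an inclusion of spectra for essentially self-adjoint operators \cite{Po1}.
Extending \cite{BMP2}, he also showed that \eqref{equal} implies amenability if $L$ is a Schr\"odinger operator with $\lambda_0(M_0,L)<\lambda_\infty(M_0,L)$ \cite[Theorem 1.2]{Po2}.
See \cite{BP} for a survey.
Without symmetry, amenability does not suffice for \eqref{equal}:
the operator $-d^2/dx^2+2d/dx$ has principal eigenvalue $0$ on the circle and $1$ on the line.

We need two notions.
Let $H^1=\operatorname{Hom}(\Gamma_0,\R)=H^1(M_0,\R)$.
For $\chi\in H^1$, define $\Lambda(\chi)$ as in \eqref{prin}, admitting only those $u$ on $M$ which satisfy $u\circ g=e^{\chi(g)}u$ for all $g\in\Gamma_0$.
This is the principal eigenvalue of a twisted operator on $M_0$, and $\Lambda(0)=\lambda_0(M_0,L)$.
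Let $E\subseteq H^1$ consist of the $\chi$ which vanish on $\Gamma_1$.

Call $v\colon X\to\R$ \emph{Lipschitz} if $\partial_gv(x)=v(xg)-v(x)$ is bounded in $x$, for each $g\in\Gamma_0$.
If $m$ is an invariant mean, then $g\mapsto m(\partial_gv)$ is a homomorphism, the \emph{$m$-slope} of $v$.
The $m$-slopes of all Lipschitz functions form a subspace $H_m\subseteq H^1$.

\begin{thm}\label{main}
If $\pi$ is amenable, then, for any invariant mean $m$,
\[
  \sup\nolimits_E\Lambda\le\lambda_0(M_1,L)\le\sup\nolimits_{H_m}\Lambda.
\]
If $\pi$ is also normal, then $H_m=E$ and $\lambda_0(M_1,L)=\max_E\Lambda$.
\end{thm}

We say that $L$ is \emph{centred} if $\Lambda\le\Lambda(0)$ on $H^1$.
Schr\"odinger operators are centred (see Section \ref{secave}), and so Theorem \ref{main} contains \cite[Theorem 1.2]{BMP1}.
The next result gives the exact scope of \eqref{equal}, on the side of operators and on the side of coverings.
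As in Theorem \ref{main}, nothing is assumed about $M_0$ or the growth of the coefficients.

\begin{thm}\label{all}
\begin{enumerate}
\item An operator $L$ satisfies \eqref{equal} for all amenable coverings of $M_0$ if and only if it is centred.
\item A covering $\pi$ satisfies \eqref{equal} for all $Y$ and $V$ if and only if each Lipschitz function on $X$ has $m$-slope zero for some invariant mean $m$.
\end{enumerate}
\end{thm}

For normal coverings, the condition in (2) says that $\Gamma_0/\Gamma_1$ is amenable and has no non-zero homomorphism to $\R$.

We turn to a single covering and a single operator.
Call $w\in C^\infty(M_1)$ \emph{admissible} if $e^{-w}Le^w$ is bounded from below
and each covariant derivative of $w$ of positive order is bounded on the preimage of each compact subset of $M_0$.
The restriction of such a function to a fibre is a Lipschitz function on $X$.
Let $H_m(L)\subseteq H_m$ be the set of $m$-slopes which arise in this way.

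\begin{thm}\label{gap}
Suppose that $\lambda_0(M_0,L)<\lambda_\infty(M_0,L)$.
Then \eqref{equal} holds if and only if there is an invariant mean $m$ such that $\Lambda\le\Lambda(0)$ on $H_m(L)$.
\end{thm}

For centred $L$, the condition is just amenability, and we recover the converse of Polymerakis.
If $M_0$ is closed, the contributions of operator and covering separate.
Then $\Lambda$ is differentiable at $0$, and we call $c(L)=d\Lambda(0)\in H_1(M_0,\R)$ the \emph{drift} of $L$.
Every homology class is a drift.
We set
\[
  Z(\pi)=\bigcup\nolimits_m H_m^\perp\subseteq H_1(M_0,\R),
  \qquad
  \delta(\pi,L)=\lambda_0(M_1,L)-\lambda_0(M_0,L),
\]
where $m$ runs through the invariant means and $\perp$ denotes the annihilator.
The set $Z(\pi)$ depends only on $\Gamma_1\subseteq\Gamma_0$ and is empty if $\pi$ is not amenable.

\begin{thm}\label{closed}
Let $M_0$ be closed, and let $L,L'$ be operators on $M_0$ as above.
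\begin{enumerate}
\item Equality \eqref{equal} holds if and only if $c(L)\in Z(\pi)$.
\item There is a constant $C$ with $\delta(\pi,L)\le C\delta(\pi,L')$ for all coverings $\pi$ of $M_0$ if and only if $c(L)\in\R c(L')$.
\end{enumerate}
\end{thm}

In particular, $\delta(\pi,L)$ is uniformly comparable to $\lambda_0(M_1,\Delta)$ exactly when $c(L)=0$.
In the symmetric case, estimates which are uniform in the covering go back to Sunada \cite{Su}.

One would like the formula of Theorem \ref{main} to hold for all amenable coverings.
It does not: over a closed manifold, $\max_E\Lambda$ takes only countably many values, whereas we have the following.

\begin{thm}\label{range}
Let $M_0$ be closed and $\Gamma_0$ be free of rank $k\ge2$.
As $\pi$ runs through the amenable coverings of $M_0$,
\begin{enumerate}
\item $\lambda_0(M_1,L)$ runs through the whole interval $[\Lambda(0),\max\Lambda]$, for any $L$;
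\item $Z(\pi)$ runs through all non-empty closed subsets of $H_1(M_0,\R)$ which are invariant under multiplication by real numbers.
\end{enumerate}
\end{thm}

The formula for normal coverings has predecessors.
For abelian and nilpotent coverings of closed manifolds, it follows from work of Agmon \cite{Ag} and Lin and Pinchover \cite{LP}.
Dougall and Sharp proved its analogue for random walks on finitely generated amenable groups and for group extensions of shifts \cite{DS1,DS2,Sh}.
The device behind Theorem \ref{main}, applying a mean to logarithmic increments, is used in \cite{DS2}, following Roblin \cite{Rb},
and Fathi and Maderna argue similarly for Hamilton--Jacobi equations \cite{FM}.
For related work on amenable groups and Lipschitz functions, see Rosendal \cite{Ro}.
Compared with these sources, what is new here is the treatment of arbitrary base manifolds and, above all, of non-normal coverings.
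For the latter, the choice of the mean matters, and we construct a suitable one from the Dirichlet eigenfunctions of $L$ and its adjoint on $M_1$.

\section{Positive solutions and tame functions}

The formal adjoint $L^*=\Delta-Y+V-\dive Y$ is of the same type as $L$.
We use the following standard facts on any connected manifold $N$; see \cite[Chapters 3 and 4]{Pi} and \cite{Pc}.
Domains are compact and connected, with smooth and possibly empty boundary.
\begin{enumerate}
\item[(P1)] For a domain $D$ and $\lambda=\lambda_0(\mathring D,L)$, there are $\vf,\psi\in C^\infty(D)$ with $L\vf=\lambda\vf$ and $L^*\psi=\lambda\psi$
which are positive in $\mathring D$ and vanish along $\partial D$ with non-zero normal derivative.
\item[(P2)] If domains $D_n$ exhaust $N$, then $\lambda_0(\mathring D_n,L)$ decreases to $\lambda_0(N,L)$, and $\lambda_0(N,L^*)=\lambda_0(N,L)$.
If this number $\lambda$ is finite, then $Lu=\lambda u$ has a positive solution on $N$.
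\item[(P3)] (Harnack and Schauder estimates.) For fixed $\lambda$, the form $d\log u$ and each of its covariant derivatives are locally bounded,
uniformly in the positive solutions $u$ of $Lu=\lambda u$ on $N$.
\end{enumerate}

We identify one-forms with vector fields and set
\[
  F(\omega)=-\dive\omega-|\omega|^2+\omega(Y)+V.
\]
Then $F(dw)=e^{-w}Le^w$, and $F$ is pointwise concave in $\omega$.
Fix $o\in M$.
For a closed one-form $\omega$ on $M_0$, write $\omega\in\chi$ if $\int_o^{go}\omega=\chi(g)$ for all $g\in\Gamma_0$.
Then
\begin{equation}\label{Lam}
  \Lambda(\chi)=\sup_{\omega\in\chi}\inf_{M_0}F(\omega),
\end{equation}
and hence $\Lambda$ is concave.

\begin{lem}\label{ident}
Let $\vf,\psi>0$ solve $L\vf=\lambda\vf$ and $L^*\psi=\lambda\psi$ on an open set, and put $\rho=\vf\psi$ and $J=\rho Y+\vf\nabla\psi-\psi\nabla\vf$.
Then $\dive J=0$ and, for any one-form $\alpha$,
\begin{equation}\label{id}
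  \rho F(d\log\vf+\alpha)=\lambda\rho-\dive(\rho\alpha)+\alpha(J)-\rho|\alpha|^2.
\end{equation}
\end{lem}

\begin{proof}
We have $\dive J=\psi L\vf-\vf L^*\psi=0$ and
\[
  F(d\log\vf+\alpha)=\lambda-\dive\alpha+\alpha(Y-2\nabla\log\vf)-|\alpha|^2.
\]
Now multiply by $\rho$ and use $\dive(\rho\alpha)=\rho\dive\alpha+\alpha(\vf\nabla\psi+\psi\nabla\vf)$.
\end{proof}

For a function or one-form $q$ on $M_1$ and $x=\Gamma_1g\in X$, let $q_x=(\pi_1\circ g)^*q$.
This identifies $q$ with a family $(q_x)_{x\in X}$ on $M$ such that
\begin{equation}\label{equi}
  g^*q_x=q_{xg}\qquad\text{for all $x\in X$ and $g\in\Gamma_0$.}
\end{equation}
We call a smooth $q$ \emph{tame} if this family is bounded in $C^j(B)$, for each $j$ and each domain $B\subseteq M$.
Thus $w$ is admissible if and only if $dw$ is tame and $\inf F(dw)>-\infty$.
If $u$ is a positive eigenfunction of $L$ on $M_1$, then $\log u$ is admissible, by (P3) applied to the $u_x$.

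If $dw$ is tame, then $v(x)=w_x(o)$ is Lipschitz on $X$ since
\begin{equation}\label{period}
  \partial_gv(x)=\int_o^{go}dw_x.
\end{equation}
By the slopes of $w$ we mean those of $v$.

Choose $\theta\in C^\infty(M)$ such that the translates of $\supp\theta$ form a locally finite family and $\sum_{g\in\Gamma_0}\theta\circ g^{-1}=1$.
For example, take a locally finite partition of unity on $M_0$ with supports in small balls and add up one lift of each of its members.

\begin{lem}\label{ext}
For any Lipschitz function $v$ on $X$, there is a $w\in C^\infty(M_1)$ with tame differential which has the same $m$-slope as $v$, for all invariant means $m$.
\end{lem}

\begin{proof}
The family
\[
  w_x=\sum\nolimits_gv(xg)\,\theta\circ g^{-1}=v(x)+\sum\nolimits_g\partial_gv(x)\,\theta\circ g^{-1}
\]
satisfies \eqref{equi}.
The second expression shows that $dw$ is tame and that $w_x(o)-v(x)$ is bounded.
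Bounded functions have slope zero.
\end{proof}

\section{Averaging down}
\label{secave}

Let $m$ be an invariant mean and $q$ be tame.
By Taylor's formula, $(q_x)$ is a smooth function or form on $M$ with values in $\ell^\infty(X)$.
Applying $m$, we get a smooth function or form on $M$, which descends to $M_0$ by \eqref{equi}.
We denote it by $\la q\ra$.
Since $m$ is a positive bounded functional, averaging preserves inequalities and commutes with linear differential operators lifted from $M_0$ and with integration over compact sets and paths in $M$.

Suppose that $dw$ is tame and that $w$ has $m$-slope $\chi$.
Then $\omega=\la dw\ra$ is closed, and $\omega\in\chi$ by \eqref{period}.
Moreover, $\la|dw|^2\ra-|\omega|^2=\la|dw-\omega|^2\ra\ge0$.
The other terms of $F$ are affine, so that $F(\omega)\ge\la F(dw)\ra$.
With \eqref{Lam}, we obtain $\Lambda(\chi)\ge\inf F(dw)$.
Taking for $w$ the logarithm of an eigenfunction as in (P2), we conclude:

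\begin{lem}\label{down}
If $\lambda_0(M_1,L)>-\infty$, there is an admissible function whose $m$-slope $\chi$ satisfies $\Lambda(\chi)\ge\lambda_0(M_1,L)$, for every invariant mean $m$.\qed
\end{lem}

Note also that Schr\"odinger operators are centred.
Indeed, if $Y=0$ and $F(\omega)\ge\lambda$ on $M_0$, then all $f\in C^\infty_c(M_0)$ satisfy
\[
  \lambda\int f^2\le\int\big(2f\omega(\nabla f)-f^2|\omega|^2+Vf^2\big)\le\int\big(|df|^2+Vf^2\big).
\]

\begin{proof}[Proof of Theorem \ref{main}]
For $\chi\in E$, the functions in the definition of $\Lambda(\chi)$ descend to $M_1$.
This gives the lower bound, and in particular $\lambda_0(M_0,L)\le\lambda_0(M_1,L)$, for any covering.
The upper bound follows from Lemma \ref{down}.
Any $\chi\in E$ defines a Lipschitz function on $X$ with slope $\chi$, hence $E\subseteq H_m$.
If $\pi$ is normal, then $\Gamma_1$ acts trivially on $X$, hence $H_m\subseteq E$.
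The supremum is then attained, by Lemma \ref{down} or because it is $-\infty$.
\end{proof}

\section{Extracting means}

Suppose that $\lambda=\lambda_0(M_0,L)$ is finite.
Choose positive solutions of $L\vf=\lambda\vf$ and $L^*\psi=\lambda\psi$ on $M_0$, and define $\rho$ and $J$ as in Lemma \ref{ident}.
Exhaust $M_1$ by domains $D_n$, with eigenvalues $\lambda_n$ and eigenfunctions $\vf_n,\psi_n$ as in (P1), scaled so that $\int\vf_n\psi_n=1$.
Set
\[
  h_n=\vf_n\psi_n/\rho\qquad\text{and}\qquad\ve_n=\lambda_n-\lambda\ge0.
\]
Extended by zero, $h_n$ is a $C^1$ function on $M_1$ with $\int h_n\rho=1$.
By (P2), $\ve_n$ tends to $\lambda_0(M_1,L)-\lambda$.
The first of the following estimates is part of the variational principle of Donsker and Varadhan \cite{DV}.

\begin{lem}
For any $w\in C^\infty(M_1)$,
\begin{align}
  \int F(dw)h_n\rho&\le\lambda_n,\label{dv1}\\
  \int_{\mathring D_n}|dh_n|^2h_n^{-1}\rho&\le4\ve_n,\label{dv2}\\
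  \Big|\int h_n\,dw(J)\Big|&\le4\sqrt{\ve_n}\Big(\int|dw|^2h_n\rho\Big)^{1/2}.\label{dv3}
\end{align}
\end{lem}

\begin{proof}
Let $\rho_n$ and $J_n$ be associated to $\vf_n,\psi_n$, and put $f=w-\log\vf_n$.
By Lemma \ref{ident},
\[
  \rho_n\big(F(dw)+|df|^2\big)=\lambda_n\rho_n+\dive(fJ_n-\rho_n\nabla f)
\]
on $\mathring D_n$.
At distance $s$ from $\partial D_n$, the vector field on the right is $O(s|\log s|)$.
Therefore
\[
  \int F(dw)h_n\rho+\int|dw-d\log\vf_n|^2h_n\rho=\lambda_n,
\]
which implies \eqref{dv1}.
For $w=\log\vf$, we get $\int|d\log(\vf_n/\vf)|^2h_n\rho=\ve_n$.
Replacing $L$ by $L^*$ gives the same for $\psi_n/\psi$, and \eqref{dv2} follows.

Let $A^2=\int|dw|^2h_n\rho$.
By \eqref{id}, inequality \eqref{dv1} for $\log\vf+tw$ reads
\[
  t\Big(\int dw(\nabla h_n)\rho+\int h_n\,dw(J)\Big)\le\ve_n+t^2A^2.
\]
Since $t\in\R$ is arbitrary, the bracket has modulus at most $2\sqrt{\ve_n}A$.
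So does its first term, by \eqref{dv2}.
This proves \eqref{dv3}.
\end{proof}

We write $\Lim$ for the limit in $n$ along a fixed free ultrafilter.

\begin{lem}\label{mean}
Suppose that \eqref{equal} holds and that $\liminf\int_{\pi^{-1}(K)}h_n\rho>0$ for some compact $K\subseteq M_0$.
Then there are an invariant mean $m$ and a number $a>0$ such that
\[
  \Lim\int_{M_1}qh_n=a\int_{M_0}\la q\ra
\]
for all tame functions $q$ which vanish outside the preimage of a compact set.
\end{lem}

\begin{proof}
Fix a small ball $B_0\subseteq M$, and let $\nu_n(x)$ be the mean value of $(h_n)_x$ on $B_0$.
On a domain $B\supseteq B_0$ in $M$, the multiplicity of $\pi_0$ and the function $1/\rho$ are bounded.
Hence $\sum_x\int_B|q_x|\le C_B\int_{M_1}|q|\rho$ for any function or form $q$.
In particular, $(\nu_n)$ is bounded in $\ell^1(X)$.
By the Poincar\'e inequality on $B$ and \eqref{dv2},
\begin{equation}\label{poin}
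  \sum_x\int_B|(h_n)_x-\nu_n(x)|\le C_B'\int_{M_1}|dh_n|\rho\le2C_B'\sqrt{\ve_n}\to0.
\end{equation}
Since $\nu_n(xg)$ is the mean value of $(h_n)_x$ on $gB_0$, it follows that $\|\partial_g\nu_n\|_1\to0$ for each $g\in\Gamma_0$.

Let $q$ be bounded and measurable and vanish outside $\pi^{-1}(K')$, where $K'$ is compact.
Choose a relatively compact Borel set $B'\subseteq M$ which $\pi_0$ maps bijectively to $K'$.
By \eqref{poin},
\[
  \int_{M_1}qh_n=\sum_x\int_{B'}q_x(h_n)_x=\sum_x\nu_n(x)\int_{B'}q_x+o(1).
\]
The choice $q=\rho1_{\pi^{-1}(K)}$ shows that $a=\Lim\|\nu_n\|_1$ is positive.
Hence $m(f)=a^{-1}\Lim\sum_x\nu_n(x)f(x)$ is an invariant mean, and the assertion follows from the last display.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
By Theorem \ref{main}, centred operators satisfy \eqref{equal} for amenable coverings.
For the converse in (1), take $\Gamma_1=[\Gamma_0,\Gamma_0]$, so that $E=H^1$.
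The condition in (2) is sufficient by Lemma \ref{down}.

Suppose now that \eqref{equal} holds for all $Y$ and $V$, but that some Lipschitz function $v$ has slope zero for no invariant mean.
The set $\Sigma$ of its slopes is compact and convex in the product space $\R^{\Gamma_0}$ and does not contain $0$.
Hence there are finitely many $g_i\in\Gamma_0$ and $c_i\in\R$ with $\sum c_i\chi(g_i)>0$ for all $\chi\in\Sigma$.
(If $\Sigma$ is empty, any choice will do.)
Let $w$ be associated to $v$ by Lemma \ref{ext}.

Choose $\zeta\in C^\infty_c(M)$ with integral one.
Then $\sum c_i(\zeta-\zeta\circ g_i^{-1})$ has integral zero, and so it is the divergence of a compactly supported vector field on $M$.
The sum of the translates of this field descends to a compactly supported field $J$ on $M_0$.
If $\omega\in\chi$ has primitive $f$ on $M$, integration by parts gives
\begin{equation}\label{cycle}
  \int_{M_0}\omega(J)=\sum c_i\int_M(f\circ g_i-f)\zeta=\sum c_i\chi(g_i).
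\end{equation}
The case of exact $\omega$ shows that $\dive J=0$.

Let $r\ge0$ be a smooth proper function on $M_0$.
Since $dw$ is tame, there is a smooth function $U\ge r+|dr|^2$ on $M_0$ whose lift dominates $|dw|^2$.
As $U$ is proper, the Friedrichs extension of $\Delta+U$ has discrete spectrum.
Let $\lambda$ be its first eigenvalue and $\vf>0$ be a corresponding eigenfunction; then $\int(1+U)\vf^2<\infty$.
Define
\[
  Lf=\Delta f+Uf+\vf^{-1}J(f/\vf).
\]
The last term is skew-symmetric, hence $L\vf=L^*\vf=\lambda\vf$.
With $\psi=\vf$, the vector field of Lemma \ref{ident} is the given $J$.

We claim that $\lambda_0(M_0,L)=\lambda$.
Clearly $\lambda_0(M_0,L)\ge\lambda$.
Suppose that $F(d\log\vf+df)\ge\lambda'$ on $M_0$.
Let $\eta_j=\eta(r/j)$, where $\eta\in C_c^\infty(\R)$ equals $1$ near $0$.
For large $j$, we have $\eta_j=1$ on $\supp J$, so that $\int\eta_j^2df(J)=0$.
Integrating \eqref{id} against $\eta_j^2$, we get
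\[
  (\lambda'-\lambda)\int\eta_j^2\rho
  \le\int\big(2\eta_jdf(\nabla\eta_j)-\eta_j^2|df|^2\big)\rho
  \le\int|d\eta_j|^2\rho=O(j^{-2}),
\]
and the claim follows.

Since $F(0)-U$ is bounded, \eqref{dv1} shows that $\int Uh_n\rho$ is bounded, say by $C$.
Thus at least half of the mass of $h_n\rho$ lies over $\{r\le2C\}$, and $\int|dw|^2h_n\rho\le C$.
Since $\ve_n\to0$, Lemma \ref{mean} with $q=dw(J)$ and \eqref{dv3} yield an invariant mean with $\int\la dw\ra(J)=0$.
By \eqref{cycle}, the corresponding $\chi\in\Sigma$ has $\sum c_i\chi(g_i)=0$, a contradiction.
\end{proof}

For the rest of this section, assume that $\lambda_0(M_0,L)<\lambda_\infty(M_0,L)$.
Cutting off the logarithm of a supersolution near infinity, we find $f_0\in C^\infty(M_0)$, $W\in C^\infty_c(M_0)$, and $\lambda'>\lambda_0(M_0,L)$ with $F(df_0)\ge\lambda'-W$.
In particular, $\lambda=\lambda_0(M_0,L)$ is finite.
Passing from $L$ to $\vf^{-1}(L-\lambda)\vf$ shifts $\Lambda$ and all principal eigenvalues by $-\lambda$ and does not change $H_m(L)$.
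We may therefore assume that $\lambda=0$, $\vf=1$, $V=0$, and $L^*\rho=0$.
Then, for some $\ve>0$,
\begin{equation}\label{lyap}
  Lf_0-|df_0|^2\ge\ve-W.
\end{equation}
The first part of the next proof is a standard argument from criticality theory; compare \cite{Pc,Pi}.

\begin{lem}\label{rec}
If $f\in C^\infty(M_0)$ satisfies $Lf\ge\frac12|df|^2-q$ with $0\le q\in L^1(\rho)$,
then $|df|^2$ and $Lf$ belong to $L^1(\rho)$ and $\int(Lf)\rho=0$.
\end{lem}

\begin{proof}
This is clear if $M_0$ is closed, so suppose that it is not.
Let $F^*$ be associated to $L^*$.
By (P2), applied to the components of complements of compact sets, $\lambda_\infty(M_0,L^*)>0$.
Hence there is an $f^*\in C^\infty(M_0)$ such that $F^*(df^*)$ has a positive lower bound outside some compact set.
Choose $0\le\beta\in C^\infty_c(M_0)$, non-zero and positive on this set, and exhaust $M_0$ by domains $K_j$ containing $\supp\beta$ in their interior.

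The operator $\rho^{-1}L^*\rho$ has no term of order zero and thus obeys the maximum principle.
Hence $L^*G_j=\beta$ has a unique solution on $K_j$ which vanishes on $\partial K_j$.
The $G_j$ are positive in the interior and increase with $j$, and $G_j/\rho$ attains its maximum $N_j$ on $\supp\beta$.
If the $N_j$ were bounded, $G=\lim G_j$ would be a positive solution of $L^*G=\beta$.
By concavity, $F^*((1-t)d\log G+t\,df^*)$ would then have a positive lower bound for small $t>0$, contrary to $\lambda_0(M_0,L^*)=0$.
Therefore $N_j\to\infty$.
By interior estimates, a subsequence of $u_j=G_j/N_j\le\rho$ converges to a solution $u\le\rho$ of $L^*u=0$ which touches $\rho$.
The strong maximum principle gives $u=\rho$.

For a bounded $b\in C^\infty(M_0)$, Green's formula reads
\[
  \int_{K_j}(Lb)u_j=\frac1{N_j}\int b\beta-\int_{\partial K_j}b\,|du_j|.
\]
The case $b=1$ shows that $\int_{\partial K_j}|du_j|\to0$, so the right hand side tends to zero for any $b$.
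If $Lb\ge-q$, then Fatou's lemma gives $Lb\in L^1(\rho)$, and dominated convergence gives $\int(Lb)\rho=0$.

Apply this to $b=T(f)$, where $T(s)=N\tanh(s/N)$ and $N\ge8$.
Since $|T''|\le2T'/N$ and $0<T'\le1$,
\[
  Lb=T'(f)Lf-T''(f)|df|^2\ge\tfrac14T'(f)|df|^2-q.
\]
As $N\to\infty$, $T'(f)$ increases to $1$.
We obtain first that $\int|df|^2\rho\le4\int q\rho$ and then that $\int T'(f)(Lf)\rho=\int T''(f)|df|^2\rho\to0$.
Since $Lf\ge-q$, monotone convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The condition is sufficient by Lemma \ref{down}.
Suppose conversely that \eqref{equal} holds.
Lemma \ref{rec} applies to $f_0$, so \eqref{lyap} shows that $\rho$ is integrable.
We scale it to have $\int\rho=1$.
By \eqref{dv1} and \eqref{lyap}, $\int Wh_n\rho\ge\ve-\ve_n$.
Hence Lemma \ref{mean} provides $m$ and $a$.

For an admissible $w$ and $0<t\le1$, the function $q_t=Lw-t|dw|^2=F(t\,dw)/t$ is tame and bounded from below, and $\Lim\int q_th_n\rho\le0$ by \eqref{dv1}.
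Let $\eta$ run through a sequence of non-negative functions in $C^\infty_c(M_0)$ which equal $1$ on $\supp W$ and increase to $1$.

First let $w=f_0$.
Then $\eta(q_t-\ve)\le q_t-\ve$, hence $a\int\eta(q_t-\ve)\rho\le-\ve$.
Letting $\eta\to1$ and then $t\to0$, we get $a\ge1$ from Lemma \ref{rec}.

Now let $w$ be any admissible function, with $q_1\ge-C$.
Then $0\le\eta(q_t+C)\le q_t+C$, hence $\int\eta\la q_t+C\ra\rho\le C$.
Thus $\la q_t\ra\in L^1(\rho)$ and $\int\la q_t\ra\rho\le0$.
Since $t$ is arbitrary, $\la Lw\ra$ and $\la|dw|^2\ra$ belong to $L^1(\rho)$ and $\int\la Lw\ra\rho\le0$.
Let $\omega=\la dw\ra$, and suppose that $\Lambda$ is positive at the slope of $w$.
Then there are $f\in C^\infty(M_0)$ and $\kappa>0$ with
\[
  \kappa\le F(\omega+df)=\la Lw\ra+Lf-|\omega+df|^2.
\]
Since $|\omega+df|^2\ge\frac12|df|^2-|\omega|^2$ and $|\omega|^2\le\la|dw|^2\ra$, Lemma \ref{rec} applies to $f$.
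Integration against $\rho$ gives $\kappa\le0$, a contradiction.
\end{proof}

\section{Comparing drifts}
\label{secdri}

Let $M_0$ be closed, and let $\lambda,\vf,\rho,J$ be as at the beginning of the previous section, with $\int\rho=1$.
Since $\dive J=0$, there is a class $c\in H_1(M_0,\R)$ with $\chi(c)=\int\alpha(J)$ for all $\alpha\in\chi$.
Let $|\chi|$ be the $L^2$-norm of the harmonic form in $\chi$.

\begin{lem}\label{quad}
There is a constant $C>0$ such that, for all $\chi\in H^1$,
\[
  \chi(c)-C|\chi|^2\le\Lambda(\chi)-\Lambda(0)\le\chi(c)-C^{-1}|\chi|^2.
\]
\end{lem}

\begin{proof}
The upper bound follows from \eqref{Lam} by integrating \eqref{id}.
The elliptic operator $f\mapsto-\dive(\rho\,df)+df(J)$ has index zero, and its kernel consists of the constants.
Hence its range consists of the functions with integral zero.
We can therefore choose $\alpha\in\chi$, linearly in $\chi$, with $-\dive(\rho\alpha)+\alpha(J)=\chi(c)\rho$.
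Then $F(d\log\vf+\alpha)=\lambda+\chi(c)-|\alpha|^2$, which gives the lower bound.
\end{proof}

In particular, $c=c(L)$.
If $V=0$ and $\dive Y=0$, then $J=Y/\operatorname{vol}(M_0)$, and so every class is a drift.

For a line $\ell\subseteq H^1$ through $0$, let $\Phi_L(\ell)=\max_\ell\Lambda$.
Since $\Lambda$ is finite, concave, and tends to $-\infty$ at infinity, $\Phi_L$ is continuous.
By Lemma \ref{quad}, $\Phi_L(\ell)=\Lambda(0)$ if and only if $\ell$ annihilates $c(L)$.
Call $\ell$ \emph{rational} if it is spanned by some $\chi\colon\Gamma_0\to\Z$.
Such lines are dense, and Theorem \ref{main} gives
\begin{equation}\label{cyclic}
  \Phi_L(\ell)=\lambda_0(\ker\chi\backslash M,L).
\end{equation}

\begin{proof}[Proof of Theorem \ref{closed}]
(1) If $c(L)\in H_m^\perp$, then $\Lambda\le\Lambda(0)$ on $H_m$ by Lemma \ref{quad}, and \eqref{equal} follows from Theorem \ref{main}.
Conversely, if \eqref{equal} holds, then Lemma \ref{mean} applies with $K=M_0$.
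A tame differential $dw$ is now bounded, hence $\int\la dw\ra(J)=0$ by \eqref{dv3}.
By Lemma \ref{ext}, this means that $c(L)\in H_m^\perp$.

(2) Suppose that $c(L)=tc(L')$, and mark the objects associated to $L'$ by a prime.
Then $J-tJ'$ is orthogonal to all closed one-forms.
By the Hodge decomposition, it equals $d^*\sigma$ for a smooth two-form $\sigma$ on $M_0$.
Given $\pi$, let $\vf e^w$ be a positive eigenfunction of $L$ on $M_1$ with eigenvalue $\lambda_0(M_1,L)$.
Integrating \eqref{id} with $\alpha=dw$ against $h_n'$, we get
\begin{align*}
  \delta(\pi,L)\int h_n'\rho
  ={}&\int dw(\nabla h_n')\rho+t\int h_n'\,dw(J')\\
  &+\int(\sigma,dh_n'\wedge dw)-\int|dw|^2h_n'\rho.
\end{align*}
Let $A_n^2=\int|dw|^2h_n'\rho'$.
The functions $\rho/\rho'$, $\rho'/\rho$, and $|\sigma|/\rho'$ are bounded on $M_0$.
Hence \eqref{dv2} and \eqref{dv3} for $L'$ give
\[
  C^{-1}\delta(\pi,L)\le C\sqrt{\ve_n'}A_n-C^{-1}A_n^2\le C^3\ve_n'/4,
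\]
where $C$ does not depend on $\pi$ and $n$.
It remains to recall that $\ve_n'\to\delta(\pi,L')$.

Conversely, if the estimate holds for all coverings, then \eqref{cyclic} and continuity show that
\[
  0\le\Phi_L-\lambda_0(M_0,L)\le C\big(\Phi_{L'}-\lambda_0(M_0,L')\big).
\]
Thus every line which annihilates $c(L')$ annihilates $c(L)$, that is, $c(L)\in\R c(L')$.
\end{proof}

\section{Stringing coverings together}

Let $M_0$ be closed and $\Gamma_0$ be free on $s_1,\dots,s_k$, where $k\ge2$.
A transitive right action of $\Gamma_0$, and with it a covering of $M_0$, is given by a connected graph
in which each vertex has exactly one incoming and one outgoing edge with label $s_i$, for each $i$.

Let $A_1,A_2,\dots$ be infinite abelian quotients of $\Gamma_0$, and let $Q_n$ be the ball of radius $r_n$ about the neutral element in the Cayley graph of $A_n$.
Given integers $p_n\ge1$, polynomial growth allows us to choose $r_n$ arbitrarily large and such that
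\begin{equation}\label{inner}
  |Q_n\setminus Q_n'|\le|Q_n|/(np_n),
\end{equation}
where $Q_n'$ is the concentric ball of radius $r_n-p_n$.

Choose $b_n\in\{s_1,\dots,s_k\}$ of infinite order in $A_n$.
Then $Q_n$ has a vertex without outgoing $b_n$-edge and a vertex without incoming $b_n$-edge.
Join the former vertex of $Q_n$ to the latter vertex of $Q_{n+1}$ by a new path labelled $b_n^{l_n}b_{n+1}$, where $l_n\ge1$.
Supply all missing edges by attaching trees.
We obtain a graph $X$ as above.
By \eqref{inner}, the uniform probability measures $\nu_n$ on the $Q_n$ are asymptotically invariant.
Their weak-$*$ cluster points are invariant means, and so the covering $\pi$ defined by $X$ is amenable.

Every simple cycle of $X$ lies in some $Q_n$.
Therefore, if $x\mapsto\xi_x$ is a map from $X$ to $H^1$ which, on each $Q_n$, is constant with value in $\operatorname{Hom}(A_n,\R)$,
then there is a function $v$ on $X$ with
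\begin{equation}\label{prim}
  \partial_{s_i}v(x)=\xi_x(s_i)\qquad\text{for all $x$ and $i$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{range}]
(1) By Theorem \ref{main}, all values lie in the interval, and the endpoints are attained for $\Gamma_1=\Gamma_0$ and $\Gamma_1=[\Gamma_0,\Gamma_0]$.
Let $\Lambda(0)<\mu<\max\Lambda$.
Since $k\ge2$, $\Phi_L$ attains both $\Lambda(0)$ and $\max\Lambda$ on the connected space of lines.
Hence the open set $\{\Phi_L>\mu\}$ has a boundary point, and there are rational lines $\ell_n$ with $\mu<\Phi_L(\ell_n)\to\mu$.
Let $\chi_n\ne0$ maximize $\Lambda$ on $\ell_n$, and set $A_n=\Gamma_0/\ker\chi_n\cong\Z$ and $p_n=1$.

By \eqref{cyclic} and (P2), $\ker\chi_n\backslash M$ contains a domain $\Omega_n$ about the image of $o$ with principal eigenvalue at most $\Lambda(\chi_n)+1/n$.
The image in $\Gamma_0$ of its fundamental group is a finitely generated subgroup of $\ker\chi_n$.
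We choose $r_n$ so large that this subgroup fixes the centre of $Q_n$.
Then the projection $\Omega_n\to M_0$ lifts to $M_1$.
Pulling back supersolutions, we get $\lambda_0(M_1,L)\le\Lambda(\chi_n)+1/n$ for all $n$, hence $\lambda_0(M_1,L)\le\mu$.

We show that the reverse inequality holds if the $l_n$ are large.
Choose $\omega_n\in\chi_n$ with $F(\omega_n)>\mu$ and primitives $f_n$ on $M$.
Interpolate linearly between consecutive integers to get $\chi_t$, $\omega_t$, and $f_t$ for real $t\ge1$.
By concavity, $F(\omega_t)>\mu$.
Let $\tau\colon X\to[1,\infty)$ be equal to $n$ on $Q_n$, linear along the connecting paths, and constant on the attached trees.
Choose $v$ as in \eqref{prim} with $\xi_x=\chi_{\tau(x)}$.
The family
\[
  w_x(z)=\sum\nolimits_g\theta(g^{-1}z)\big(v(xg)+f_{\tau(xg)}(g^{-1}z)\big)
\]
satisfies \eqref{equi} and thus defines $w\in C^\infty(M_1)$.
With $t=\tau(x)$,
\[
  w_x-v(x)-f_t=\sum\nolimits_g\big(\partial_gv(x)-\chi_{\tau(xg)}(g)+f_{\tau(xg)}-f_t\big)\,\theta\circ g^{-1}.
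\]
Fix a domain $B\subseteq M$ with $\pi_0(B)=M_0$.
On $B$, only elements $g$ of word length at most some $R$ contribute.
Assume that all $l_j\ge R$.
Let $n\le t<n+1$, and let $l$ be the least of the $l_j$ with $|j-n|\le1$.
Then $|\tau-t|\le R/l$ on the ball of radius $R$ about $x$.
By \eqref{prim}, $\partial_gv(x)$ is a sum of terms $\pm\chi_{\tau(y)}(s_i)$, one for each letter $s_i^{\pm1}$ of $g$, with $y$ in this ball.
Hence the right hand side above has norm at most $C_n/l$ in $C^2(B)$, where $C_n$ is independent of $x$ and the $l_j$.
It follows that $F(dw_x)\ge\mu$ on $B$ as soon as $l$ exceeds a bound which depends only on $n$.
This imposes at most three conditions on each $l_j$.
If they are met, then $F(dw)\ge\mu$ on $M_1$, and $\lambda_0(M_1,L)=\mu$.

(2) For amenable $\pi$, the set $Z(\pi)$ is non-empty and invariant under scalars.
It is closed since the set of invariant means is weak-$*$ compact and the slope of a given function depends continuously on the mean.
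Now let $Z$ be any set with these properties.
If $Z=\{0\}$, take $\Gamma_1=[\Gamma_0,\Gamma_0]$.
Otherwise choose $g_n\in\Gamma_0$ with non-zero classes $z_n\in H_1(M_0,\Z)=\Z^k$
such that the accumulation points of the sequence of lines $\R z_n$ are exactly the lines in $Z$.
Let $A_n=\Z^k/\Z z_n$, let $p_n$ be the word length of $g_n$, and let $l_n=1$.

Suppose that $|\partial_{s_i}v|\le1$ for all $i$.
Then $\partial_{g_n}v$ vanishes on $Q_n'$ and is bounded by $p_n$, so $|\nu_n(\partial_{g_n}v)|\le1/n$ by \eqref{inner}.
On the other hand, $\partial_{g_n}v$ is a sum of $p_n$ translates of the functions $\pm\partial_{s_i}v$, one for each letter of $g_n$, by elements of length at most $p_n$.
By \eqref{inner}, such a translation changes the $\nu_n$-average by at most $2/(np_n)$.
Therefore
\[
  \Big|\sum\nolimits_iz_{n,i}\,\nu_n(\partial_{s_i}v)\Big|\le3/n.
\]
Any $c\in Z$ is the limit of a subsequence of $t_nz_n$, with bounded $t_n\in\R$.
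If $m$ is a cluster point of the corresponding $\nu_n$, then $\sum c_im(\partial_{s_i}v)=0$ for all Lipschitz functions $v$.
Thus $c\in Z(\pi)$.

If $c\notin Z$, then the angle between $c$ and $\R z_n$ is bounded away from zero for $n\ge n_0$.
For these $n$, there are uniformly bounded $\chi_n\in H^1$ with $\chi_n(z_n)=0$ and $\chi_n(c)=1$.
Let $\xi_x=\chi_n$ on $Q_n$ if $n\ge n_0$, $\xi_x=0$ on $Q_n$ if $n<n_0$, and $\xi_x=\chi_{n_0}$ elsewhere.
The function $v$ in \eqref{prim} is Lipschitz, and $\sum c_i\partial_{s_i}v=1$ outside a finite set.
Invariant means on the infinite orbit $X$ vanish on finite sets.
Hence each slope of $v$ takes the value $1$ on $c$, and $c\notin Z(\pi)$.
\end{proof}

\section{Final remarks}

Both inequalities in Theorem \ref{main} can be strict even for virtually abelian $\Gamma_0$.
Let $M_0$ be the flat Klein bottle whose group is generated by $a(x,y)=(x+1,y)$ and $b(x,y)=(-x,y+1)$, and let $L=\Delta+2\partial_y$.
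On $M_0$ and on its orientation covering, a torus, parallel one-forms $\xi$ have $\Lambda(\xi)=2\xi_2-|\xi|^2$, as one sees by integrating $F(\xi+df)$.
Let $\Gamma_1$ be generated by $ab^2$, the translation by $(1,2)$.
Then $H^1=\R\,dy$ and $E=0$, so that $\max_E\Lambda=0$ and $\max\Lambda=1$.
Since $M_1$ is a normal covering of the torus, $\lambda_0(M_1,L)$ is the maximum of $2\xi_2-|\xi|^2$ subject to $\xi_1+2\xi_2=0$, which is $1/5$.
In particular, $H_m=H^1$ for all $m$.

The hypothesis of Theorem \ref{gap} cannot be omitted, even for the Laplacian, by examples of Brooks; see \cite[Remark 1.4]{BP}.
Without it, \eqref{dv1} and Lemma \ref{mean} still show the following.
If \eqref{equal} holds, then $\pi$ is amenable or $\lambda_0(M_1,L+W)=\lambda_0(M_0,L)$ for all $0\le W\in C^\infty_c(M_0)$.
For centred operators, each of the two alternatives implies \eqref{equal} in turn.
For non-centred operators without a gap and non-normal coverings, we do not have a condition which is both necessary and sufficient.

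\end{document}
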